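\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{hyperref}
\usepackage[margin=1.3in]{geometry}
\numberwithin{equation}{section}

\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\inv}{inv}

\newcommand\PP{\mathbb{P}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\RR{\mathbb{R}}
\newcommand{\Adele}{\mathbf{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cH}{\mathcal{H}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\begin{document}
\title{Positive solutions to Knight's equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $m \geq 7$, we prove that an integer $n$ equals $(x_1 + \dots + x_m)(1/x_1 + \dots + 1/x_m)$ for some positive integers $x_i$ if and only if $n \geq m^2$. The proof uses the Brauer--Manin obstruction on Ch\^atelet surfaces.
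\end{abstract}

\maketitle
\thispagestyle{empty}
\tableofcontents

\section{Introduction}

\subsection{Knight's problem}

Knight's problem in $m$ variables concerns the equation
\begin{equation} \label{eqn:K}
	(x_1 + \dots + x_m)\left(\frac{1}{x_1} + \dots + \frac{1}{x_m}\right) = n.
\end{equation}
We ask for which $n$ it has a \emph{positive solution}, by which we mean a solution in positive integers or, equivalently, in positive rational numbers. The inequality between the arithmetic and harmonic means gives the necessary condition $n \geq m^2$.

The original case $m=3$ was studied by Bremner, Guy and Nowakowski \cite{BGN93}; there the answer depends on the Mordell--Weil group of an elliptic curve. For $m=4$ they found solutions for every $n$ when signs are unrestricted, and suggested that positive solutions should exist for all integers $n \geq 16$. Zhang \cite{Zha16} obtained positive solutions for infinitely many $n$. The suggestion was disproved by Bremner and Nguyen Xuan Tho \cite{BT18}, who used quadratic reciprocity to exclude $n = 4k^2$ and $n = 4k^2+4$ whenever $k \not\equiv 2 \bmod 4$.

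This leaves the question of whether such exceptions persist in more variables. We know of no $m$ for which \eqref{eqn:K} had been shown to have a positive solution even for all sufficiently large integers $n$. Our main theorem gives the complete answer from seven variables onwards.

\begin{theorem} \label{thm:main}
	Let $m \geq 7$ and $n \in \ZZ$. Then \eqref{eqn:K} has a positive
	solution if and only if $n \geq m^2$.
\end{theorem}

The integrality of $n$ is needed only for finitely many pairs $(m,n)$, as the next result shows.

\begin{theorem} \label{thm:rational}
	Let $n \in \QQ$. Then \eqref{eqn:K} has a positive solution in each of
	the following cases.
	\begin{enumerate}
		\item $m \geq 7$ and $n > (m - 6 + 3\sqrt{6})^2$.
		\item $m \geq 56$ and $n \geq m^2$.
	\end{enumerate}
\end{theorem}

Two other equations are known to display the same phenomenon in few variables. The first is
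\begin{equation} \label{eqn:cyclic}
	\frac{x_1}{x_2} + \frac{x_2}{x_3} + \dots + \frac{x_m}{x_1} = n,
\end{equation}
whose positive solutions were considered by Sierpi\'nski \cite{Sie70}. These require $n \geq m$, but infinitely many such integers $n$ fail to occur when $m = 3$ (see \cite{Gar22}) and when $m=4$ \cite{DT22}.

\begin{theorem} \label{thm:cyclic}
	Let $m \geq 7$ and $n \in \ZZ$, or let $m \geq 56$ and $n \in \QQ$.
	Then \eqref{eqn:cyclic} has a positive solution if and only if $n \geq m$.
\end{theorem}

The second is the equation
\begin{equation} \label{eqn:BM}
	\sum_{i=1}^m \frac{x_i}{(x_1 + \dots + x_m) - x_i} = n.
\end{equation}
For $m = 3$, Bremner and Macleod \cite{BM14} proved that no odd integer $n$ arises from a positive solution.

\begin{corollary} \label{cor:BM}
	Let $m \geq 57$ and $n \in \QQ$. Then \eqref{eqn:BM} has a positive
	solution if and only if $n \geq m/(m-1)$.
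\end{corollary}

The statements which cover all admissible rational $n$ come from a single result of Waring type. Put
\[E(\rho) = \rho + \frac{1}{\rho} - 2 = \frac{(\rho-1)^2}{\rho}.\]

\begin{theorem} \label{thm:Waring}
	Every non-negative rational number can be written as
	$E(\rho_1) + \dots + E(\rho_{28})$ with $\rho_1,\dots,\rho_{28} \in \QQ_{>0}$.
\end{theorem}

Im and Larsen \cite{IL18} solved Waring's problem for rational functions of degree $2$ when the arguments may have either sign. The content of Theorem \ref{thm:Waring} lies in the positivity of the $\rho_i$, which rules out any cancellation between the terms.

\subsection{Geometric interpretation}
Equation \eqref{eqn:K} defines a hypersurface $X_{m,n}$ in the torus $\{x_1 \cdots x_m \neq 0\} \subset \PP^{m-1}_\QQ$. For general $n$ it is birational to an elliptic curve if $m=3$, to a K3 surface if $m = 4$, and to a Calabi--Yau variety if $m \geq 5$. The points with positive coordinates form a compact open subset $X_{m,n}(\RR)_+$ of the real locus. Thus we are asking whether the rational points, which for $m \geq 4$ are plentiful, ever reach this part of $X_{m,n}(\RR)$.

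Solutions with unrestricted signs can be written down as rational functions of $n$. No formula of this kind can produce a positive solution, however large $m$ may be.

\begin{proposition} \label{prop:no_section}
	Suppose that $x_1,\dots,x_m \in \RR(n)^*$ satisfy \eqref{eqn:K}
	identically in $n$. Then there is no real value of $n$ at which all the
	$x_i$ are defined and positive.
\end{proposition}

We use instead rational curves, with parameter $\theta$, which remain positive for all real $\theta$ and on which $n$ has the form $a + b\theta^2$. Placing two such curves side by side leads to a Ch\^atelet surface
\[V: \quad u^2 - dv^2 = f(t)g(t) \neq 0, \qquad d \in \{-1,-3\}.\]
Its real locus is disconnected, and the rational points with $g(t) > 0$ give positive solutions. This sign is detected by the quaternion algebra $(d,g(t))$ at the real place, so reciprocity ties it to the $p$-adic behaviour of the point. (Bright and Loughran \cite{BL20} treat positivity in this way for the integral points of the Erd\H{o}s--Straus equation.)

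The resulting Brauer--Manin obstruction does occur on our surfaces; see Remark \ref{rem:obstruction}. However, one further variable allows us to replace $V$ by a surface which is close to it over $\RR$, but on which the local invariant at the prime ramified in $\QQ(\sqrt{d})$ takes the value we need. A theorem of Colliot-Th\'el\`ene, Sansuc and Swinnerton-Dyer \cite{CTSSD87} then supplies the rational point.

\begin{remark}
	We do not settle the cases $m = 5$ and $m=6$ of \eqref{eqn:K}, nor whether
	the exceptions found in \cite{BT18} are the only ones for $m=4$.
	We have no reason to believe that the constants $28$, $56$ and $57$
	are optimal.
\end{remark}

\subsection*{Outline of the paper}
The rational curves and the Ch\^atelet surfaces are constructed in \S\ref{sec:geometry}, where we also prove Proposition \ref{prop:no_section}. The local invariants are computed in \S\ref{sec:BM}, and the other results stated above are then deduced. The appendix deals with the finitely many pairs $(m,n)$ in Theorem \ref{thm:main} which Theorem \ref{thm:rational} does not cover.

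\subsection*{Notation}
We write $\cK_m$ for the set of $n \in \QQ$ for which \eqref{eqn:K} has a positive solution; note that $m^2 \in \cK_m$. A \emph{value of $E$} always means a number $E(\rho)$ with $\rho \in \QQ_{>0}$. The class of a quaternion algebra in a Brauer group is denoted by $(a,b)$.

\section{Geometry of positive solutions} \label{sec:geometry}

The purpose of this section is to reduce our problems to finding rational points with a prescribed sign on two families of Ch\^atelet surfaces.

\subsection{The positive locus}

\begin{proof}[Proof of Proposition \ref{prop:no_section}]
	Suppose that there is such a value. After dividing the $x_i$ by their sum,
	we have $\sum x_i = 1$ and $\sum 1/x_i = n$. Let $U \subset \RR$ be the
	non-empty open set on which all the $x_i$ are defined and positive.
	On $U$ we have $n \geq m^2$ and $1/n \leq x_i \leq 1$. Hence no $x_i$
	has a zero or a pole in the closure of $U$, and so $U$ is closed.
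	This gives $U = \RR$, contradicting $n \geq m^2$.
\end{proof}

\subsection{Gluing solutions}
By homogeneity, for any fixed $a \in \QQ_{>0}$ we have $n \in \cK_m$ if and only if there are $y_1, \dots, y_m \in \QQ_{>0}$ with
\begin{equation} \label{eqn:normalise}
	\sum_{i=1}^m \frac{1}{y_i} = a, \qquad \sum_{i=1}^m y_i = \frac{n}{a}.
\end{equation}

\begin{lemma} \label{lem:glue}
	Let $n_1 \in \cK_{m_1}$ and $n_2 \in \cK_{m_2}$, and let $a \in \QQ$ with
	$0<a<1$. Then
	\[\frac{n_1}{a} + \frac{n_2}{1-a} \in \cK_{m_1+m_2}.\]
\end{lemma}
\begin{proof}
	Normalise the two solutions as in \eqref{eqn:normalise}, using $a$ and $1-a$
	respectively, and concatenate them.
\end{proof}

\begin{lemma} \label{lem:pairs}
	If $c$ is a sum of at most $m/2$ values of $E$, then $m^2 + mc/2 \in \cK_m$.
\end{lemma}
\begin{proof}
	The numbers $2/(1+\rho)$ and $2\rho/(1+\rho)$ have sum $2$, and their
	reciprocals have sum $2 + E(\rho)/2$. Take one such pair for each summand
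	of $c$, and set the remaining variables equal to $1$. Then $\sum x_i = m$
	and $\sum 1/x_i = m + c/2$.
\end{proof}

\subsection{Rational curves}
We need three identities. Every quadratic polynomial in $\theta$ which occurs in their statements takes only positive values on $\RR$, with the exception of $36\theta^2$. Throughout this subsection we write $z = \theta^2$.

The first curve passes through the point where all variables are equal to $1$. This is what allows us to reach values of $n$ arbitrarily close to the minimum.

\begin{lemma} \label{lem:13}
	Let $h = 1 + 3\theta^2$ and $r = (1 + \theta + 2\theta^2)/(1 - \theta + 2\theta^2)$. Then
	\begin{equation} \label{eqn:13}
		4E(hr) + 4E(h/r) + 4E(h) + E(r) = 36\theta^2.
	\end{equation}
	In particular, every square in $\QQ$ is a sum of $13$ values of $E$.
\end{lemma}
\begin{proof}
	Put $T(\rho) = \rho + 1/\rho$, so that $T(hr) + T(h/r) = T(h)T(r)$.
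	With $R = (1+2z)^2 - z = 1 + 3z + 4z^2$, we have
	\[4T(h) + 1 = \frac{9R}{h}, \qquad T(r) = \frac{2(1 + 5z + 4z^2)}{R}.\]
	The left hand side of \eqref{eqn:13} therefore equals
	\[(4T(h)+1)(T(r)+1) - 27 = \frac{9(3 + 13z + 12z^2)}{1+3z} - 27 = 36z. \qedhere\]
\end{proof}

The other two curves miss this point, but involve only three variables. Parametric families of this sort are common in the literature on the three-variable equations, and we claim no priority for them.

\begin{lemma} \label{lem:3}
	For $\theta \in \QQ$, the numbers
	\[x_1 = \frac{4}{\theta^2+3}, \qquad
	x_2 = \frac{\theta^2 + 2\theta + 5}{\theta^2 - 4\theta + 15}, \qquad
	x_3 = \frac{\theta^2 - 2\theta + 5}{\theta^2 + 4\theta + 15}\]
	form a positive solution of \eqref{eqn:K} with $n = (27 + \theta^2)/2$.
\end{lemma}
\begin{proof}
	Let $P = z^2 + 14z + 225$ be the product of the denominators of $x_2$ and $x_3$,
	and let $Q = z^2 + 6z + 25$ be the product of their numerators. Then
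	\[x_2 + x_3 = \frac{2(z+3)(z+25)}{P}, \qquad
	\frac{1}{x_2} + \frac{1}{x_3} = \frac{2(z+3)(z+25)}{Q}.\]
	Using $2P + (z+3)^2(z+25) = (z+27)Q$ and $Q + 8(z+25) = P$, we obtain
	\[x_1 + x_2 + x_3 = \frac{2(z+27)Q}{(z+3)P}, \qquad
	\frac{1}{x_1} + \frac{1}{x_2} + \frac{1}{x_3} = \frac{(z+3)P}{4Q}. \qedhere\]
\end{proof}

The last is a well-known solution of $A^3 + B^3 + C^3 = nABC$; see \cite{Dof95} for this equation.

\begin{lemma} \label{lem:cyclic}
	For every $\theta \in \QQ$, there are three positive rational numbers with
	product $1$ and sum $\theta^2 + 5$.
\end{lemma}
\begin{proof}
	Let $A = \theta^2 + \theta + 1$, $B = \theta^2 - \theta + 1$ and $C = 2$. Then
	\[A^3 + B^3 + C^3 = 2(z+5)(z^2+z+1) = (z+5)ABC,\]
	so we may take $A^2/(BC)$, $B^2/(AC)$ and $C^2/(AB)$.
\end{proof}

Together with Lagrange's four-square theorem, Lemma \ref{lem:cyclic} already solves \eqref{eqn:cyclic} for $m \geq 12$ and $n \geq m+8$. To come down to seven variables we must manage with two squares.

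\subsection{Ch\^atelet surfaces}
For rational numbers $s > 0$ and $n > 54$, consider the smooth affine surfaces
\begin{align*}
	Y_s &: \quad u^2 + v^2 = t\,\bigl(st - (t-1)^2\bigr) \neq 0, \\
	Z_n &: \quad u^2 + 3v^2 = (2n - t^2)(2n - 108 - t^2) \neq 0.
\end{align*}
To treat them together, we let $V$ denote either surface and write its equation as $u^2 - dv^2 = f(t)g(t) \neq 0$, with the following data. Here $\ell$ is the unique prime which ramifies in $\QQ(\sqrt{d})$.
\begin{center}
\begin{tabular}{c|cccc}
$V$ & $d$ & $\ell$ & $f(t)$ & $g(t)$ \\
\hline
$Y_s$ & $-1$ & $2$ & $t$ & $st - (t-1)^2$ \\
$Z_n$ & $-3$ & $3$ & $2n - t^2$ & $2n - 108 - t^2$
\end{tabular}
\end{center}
We denote by $V(\RR)_+$ the set of real points with $g(t) > 0$, and put $V(\QQ)_+ = V(\QQ) \cap V(\RR)_+$. In both cases $g(t) > 0$ implies $f(t) > 0$.

\begin{lemma} \label{lem:Y}
	If $Y_s(\QQ)_+ \neq \emptyset$, then $s$ is a sum of $27$ values of $E$.
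\end{lemma}
\begin{proof}
	A point of $Y_s(\QQ)_+$ has $t > 0$ and $s = E(t) + (u/t)^2 + (v/t)^2$.
	Now apply Lemma \ref{lem:13} to each of the two squares.
\end{proof}

\begin{lemma} \label{lem:Z}
	If $Z_n(\QQ)_+ \neq \emptyset$, then $n \in \cK_6$.
\end{lemma}
\begin{proof}
	Take a point of $Z_n(\QQ)_+$, and put $\Delta = 2n - t^2 > 108$ and
	$\xi = \Delta/108$. As $(\xi, 1-\xi)$ and $(-3,3)$ are trivial, in $\Br \QQ$ we have
	\begin{align*}
	(-\Delta, \Delta - 108) &= (-3\xi, -3(1-\xi)) = (-3, -3\xi(1-\xi)) \\
	&= (-3, \Delta(\Delta - 108)) = 0,
	\end{align*}
	where the last equality is the equation of $Z_n$. So $\Delta - 108$ is a norm
	from $\QQ(\sqrt{-\Delta})$, and there are $a,w \in \QQ$ with
	\[(2w)^2 + \Delta(2a-1)^2 = \Delta - 108, \quad \mbox{that is,} \quad
	27 + w^2 = a(1-a)\Delta.\]
	The second form shows that $0<a<1$. For $\theta_1 = at + w$ and
	$\theta_2 = (1-a)t - w$ we find
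	\[\frac{27 + \theta_1^2}{a} + \frac{27 + \theta_2^2}{1-a}
	= t^2 + \frac{27 + w^2}{a(1-a)} = t^2 + \Delta = 2n.\]
	Lemmas \ref{lem:3} and \ref{lem:glue} now give $n \in \cK_6$.
\end{proof}

\subsection{Brauer group}
We shall use the following facts about Ch\^atelet surfaces. The first is a standard computation with residues (see \cite[\S 7.1]{Sko01}). The second is a case of the theorem of Colliot-Th\'el\`ene, Sansuc and Swinnerton-Dyer \cite[Thm.~8.11]{CTSSD87}.

\begin{theorem} \label{thm:CTSSD}
	Let $d \in \QQ^*$ be a non-square, and let $f,g \in \QQ[t]$ be coprime
	irreducible polynomials with $\deg f \in \{1,2\}$ and $\deg g = 2$.
	Let $W$ be a smooth projective compactification of the surface
	$u^2 - dv^2 = f(t)g(t) \neq 0$.
	\begin{enumerate}
		\item The class $\alpha = (d,g(t))$ belongs to $\Br W$ and generates
		it modulo the image of $\Br \QQ$.
		\item The set $W(\QQ)$ is dense in the Brauer--Manin set
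		$W(\Adele_\QQ)^{\Br}$.
	\end{enumerate}
\end{theorem}

\section{Brauer--Manin obstruction} \label{sec:BM}

Let $V$ be one of the surfaces $Y_s$ and $Z_n$, and let $\alpha = (d,g(t))$. We look for local points at which every invariant of $\alpha$ vanishes.

\subsection{Local invariants}
Let $p \leq \infty$ be a place of $\QQ$, and let $N_p \subset \QQ_p^*$ be the group of non-zero elements of the form $u^2 - dv^2$ with $u,v \in \QQ_p$. At a point of $V(\QQ_p)$ we have $\inv_p \alpha = 0$ if and only if $g(t) \in N_p$. Hence $V(\QQ_p)$ contains a point with invariant $0$ precisely when
\begin{equation} \label{eqn:local}
	\mbox{there exists } t \in \QQ_p \mbox{ with } f(t) \in N_p \mbox{ and } g(t) \in N_p.
\end{equation}

\subsection{Real points}

\begin{lemma} \label{lem:real}
	The set $V(\RR)_+$ is non-empty, and it consists of the real points at which
	$\inv_\infty \alpha = 0$.
\end{lemma}
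\begin{proof}
	As $d < 0$ we have $N_\infty = \RR_{>0}$. Both $f$ and $g$ are positive at
	$t = 1$ for $Y_s$, and at $t=0$ for $Z_n$.
\end{proof}

\subsection{$p$-adic points}

\subsubsection{Unramified primes}

\begin{lemma} \label{lem:good}
	Condition \eqref{eqn:local} holds for every prime $p \neq \ell$.
\end{lemma}
\begin{proof}
	Since $p$ is unramified in $\QQ(\sqrt{d})$, the group $N_p$ contains every
	element of even valuation. Let $k$ be large. For $Y_s$ take $t = p^{2k}$;
	then $f(t)$ has valuation $2k$ and $g(t)$ is a unit. For $Z_n$ take
	$t = p^{-k}$; then $f(t)$ and $g(t)$ both have valuation $-2k$.
\end{proof}

\subsubsection{The ramified prime}

\begin{lemma} \label{lem:bad}
	Condition \eqref{eqn:local} holds for $p = \ell$ in the following cases.
	\begin{enumerate}
		\item $V = Y_s$ and $s$ is a square in $\QQ_2$.
		\item $V = Z_n$ and $2n \in 3^{-k}(1 + 3\ZZ_3)$ for some $k \geq 1$.
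	\end{enumerate}
\end{lemma}
\begin{proof}
	In (1), the numbers $f(1) = 1$ and $g(1) = s$ are squares in $\QQ_2$. In (2),
	both $f(0)$ and $g(0)$ lie in $3^{-k}(1+3\ZZ_3)$. This set is contained in $N_3$,
	because $3$ is the norm of $\sqrt{-3}$ and $1 + 3\ZZ_3$ consists of squares.
\end{proof}

\subsection{Rational points}

\begin{proposition} \label{prop:points}
	Let $V$ be as in Lemma \ref{lem:bad}, and assume that $f$ and $g$ are
	irreducible over $\QQ$. Then $V(\QQ)_+ \neq \emptyset$.
\end{proposition}
\begin{proof}
	Let $W$ be a smooth projective compactification of $V$. The polynomials $f$ and $g$
	are coprime, so Theorem \ref{thm:CTSSD} applies. Lemmas \ref{lem:real},
	\ref{lem:good} and \ref{lem:bad} provide an adelic point of $W$, with real
	component in $V(\RR)_+$, at which all local invariants of $\alpha$ are $0$.
	By part (1) of the theorem it lies in $W(\Adele_\QQ)^{\Br}$. As $V(\RR)_+$ is open
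	in $W(\RR)$, part (2) shows that it contains a rational point.
\end{proof}

\begin{remark} \label{rem:obstruction}
	Some local hypothesis is necessary: we have $Z_n(\QQ)_+ = \emptyset$ for
	every integer $n > 54$ with $n \equiv 12 \bmod 18$. Indeed, consider a
	rational point of $Z_n$, and note that $\alpha = (-3,f(t))$ there.

	At a prime $p \equiv 1 \bmod 3$ the invariant is $0$, as $-3$ is a square
	in $\QQ_p$. At a prime $p \equiv 2 \bmod 3$, the valuations of $f(t)$ and $g(t)$
	have the same parity, and the invariant is $0$ if they are even. This is
	clear if $t \notin \ZZ_p$. If $t \in \ZZ_p$, then one of $f(t)$ and $g(t)$ is
	a unit, unless $p=2$ and $t \in 2\ZZ_2$, in which case one of them has valuation $2$.

	Finally, at $p=3$ we have $2n \equiv 6 \bmod 9$. So $f(t)$ lies in
	$-3(1 + 3\ZZ_3)$ if $t \in 3\ZZ_3$, and in $-t^2(1+3\ZZ_3)$ otherwise.
	As $-1 \notin N_3$, the invariant at $3$ is $1/2$. Reciprocity now forces
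	$g(t) < 0$. This obstruction is the reason why our proof needs a seventh variable.
\end{remark}

\subsection{Proof of Theorem \ref{thm:Waring}}
Since $E(1) = 0$, it suffices to treat a rational number $c > 0$. For $\sigma \in \QQ_{>0}$, put
\[s = c - E(\sigma) = -\sigma + (c + 2) - 1/\sigma.\]
Fix a large integer $k$. By weak approximation, we may choose $\sigma$ with $-\sigma \in 4^{-k}(1 + 8\ZZ_2)$ and so close to $1$ in $\RR$ that $s > 0$. As $k$ is large, we also have $s \in 4^{-k}(1+8\ZZ_2)$, so $s$ is a square in $\QQ_2$.

If $g(t) = st - (t-1)^2$ has a rational root $\rho$, then $\rho > 0$ and $c = E(\sigma) + E(\rho)$. Otherwise $Y_s(\QQ)_+ \neq \emptyset$ by Proposition \ref{prop:points}. Then Lemma \ref{lem:Y} shows that $c = E(\sigma) + s$ is a sum of $28$ values of $E$. \qed

\subsection{Proof of Theorem \ref{thm:rational}}
For part (2), apply Theorem \ref{thm:Waring} and Lemma \ref{lem:pairs} to $c = 2(n-m^2)/m$.

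For part (1), let $j = m - 6 \geq 1$, so that $\sqrt{n} > j + \sqrt{54}$. For $0<a<1$ put
\[n_0 = (1-a)\left(n - \frac{j^2}{a}\right) = -\frac{j^2}{a} + (n + j^2) - an.\]
At the real number $a = j/\sqrt{n}$, this takes the value $(\sqrt{n} - j)^2 > 54$. Fix a large odd integer $k$. By weak approximation, there is $a \in \QQ$ with
\[0 < a < 1, \qquad n_0 > 54, \qquad -2j^2/a \in 3^{-k}(1 + 3\ZZ_3).\]
As $k$ is large, we have $2n_0 \in 3^{-k}(1+3\ZZ_3)$. In particular $2n_0$ and $2n_0 - 108$ have odd $3$-adic valuation, so the polynomials $f$ and $g$ attached to $Z_{n_0}$ are irreducible. Proposition \ref{prop:points} and Lemma \ref{lem:Z} give $n_0 \in \cK_6$. Since $j^2 \in \cK_j$, Lemma \ref{lem:glue} yields $n = j^2/a + n_0/(1-a) \in \cK_m$. \qed

\subsection{Proof of Theorem \ref{thm:main}}
We must show that $\cK_m$ contains every integer $n > m^2$. For $m \geq 56$ this is part (2) of Theorem \ref{thm:rational}. For $m = 7, \dots, 12$, since $3\sqrt{6} < 7.35$, part (1) leaves only the integers $n$ which are at most
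\[69, \quad 87, \quad 107, \quad 128, \quad 152, \quad 178,\]
respectively. These are covered by Lemma \ref{lem:small}.

For $13 \leq m \leq 55$ we use induction on $m$. Let $k = \lceil m/2 \rceil$ and $j = \lfloor m/2 \rfloor$, so that $7 \leq k < m$ and $6 \leq j \leq 27$. By induction $\cK_k$ contains every integer $\geq k^2$, and by Lemma \ref{lem:half} the set $\cK_j$ contains $j^2 + 1/2$ as well as $j^2$. Lemma \ref{lem:glue} with $a = 1/2$ shows that $\cK_m$ contains every integer $n \geq 2k^2 + 2j^2$. This suffices, as $2k^2 + 2j^2 \leq m^2 + 1$. \qed

\subsection{Proof of Theorem \ref{thm:cyclic}}
Passing to the ratios $x_i/x_{i+1}$, we see that \eqref{eqn:cyclic} has a positive solution if and only if there are $m$ positive rational numbers with product $1$ and sum $n$. So $n \geq m$ is necessary, by the inequality between the arithmetic and geometric means. In what follows, all numbers which we do not specify are taken to be $1$.

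If $m \geq 56$, write $n - m = \sum_{i=1}^{28} E(\rho_i)$ using Theorem \ref{thm:Waring}, and take the numbers $\rho_i$ and $1/\rho_i$.

Now let $m \geq 7$ and $n \in \ZZ$. The case $n = m$ is trivial. For $n - m = 1,2,3,4$ we use, respectively,
\[(2,2,\tfrac12,\tfrac12), \qquad (4,\tfrac12,\tfrac12), \qquad
(\tfrac92,\tfrac43,\tfrac16), \qquad (4,4,\tfrac12,\tfrac12,\tfrac12,\tfrac12).\]
Suppose then that $n > m + 4$. For $\sigma \in \QQ_{>0}$ put $n' = n - (m-7) - \sigma^{-6}$. Choose $\sigma$ so close to $1$ in $\RR$ that $n' > 10\sigma$, and so close to $0$ in $\QQ_2$ that $n'^2 - 100\sigma^2$ is a square in $\QQ_2$. Consider the quadric
\begin{equation} \label{eqn:quadric}
	u^2 + v^2 + 5w^2 = \frac{n'^2 - 100\sigma^2}{20}.
\end{equation}
It has points with $u=v=0$ over $\RR$ and over $\QQ_2$. For odd $p$ the form on the left is isotropic over $\QQ_p$ (for $p=5$, because $-1$ is a square), so it represents every element of $\QQ_p$. By the Hasse--Minkowski theorem, \eqref{eqn:quadric} has a rational point.

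Such a point has $|w| < n'/10$, so $\lambda = w + n'/10$ is positive. With $\theta_1 = u/\lambda$ and $\theta_2 = v/\sigma$, equation \eqref{eqn:quadric} becomes
\[\lambda(\theta_1^2 + 5) + \frac{\sigma^2}{\lambda}(\theta_2^2 + 5) = n'.\]
Take the triples given by Lemma \ref{lem:cyclic} for $\theta_1$ and $\theta_2$, multiply them by $\lambda$ and $\sigma^2/\lambda$ respectively, and adjoin $\sigma^{-6}$. These seven numbers have product $1$ and sum $n - (m-7)$. \qed

\subsection{Proof of Corollary \ref{cor:BM}}
Normalise so that $\sum x_i = 1$, and put $y_i = 1 - x_i$ and $j = m-1$. Positive solutions of \eqref{eqn:BM} then correspond to rational solutions of
\[\sum_{i=1}^m y_i = j, \qquad \sum_{i=1}^m \frac{1}{y_i} = n + m, \qquad 0 < y_i < 1.\]
These force $j(n+m) \geq m^2$, that is, $n \geq m/j$. Equality is attained when all the $y_i$ are equal, so assume that $n > m/j$.

For $0 < \tau \leq j/m$, let $\varphi(\tau) = 1/\tau + j^2/(j - \tau)$. This function tends to infinity as $\tau \to 0$, and $\varphi(j/m) = m/j + m < n+m$. Let $\tau_0$ be the largest solution of $\varphi(\tau_0) = n+m$ in this interval. For rational $\tau$ with $\tau_0 < \tau < j/m$, we have
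\[\nu := (j - \tau)(n + m - 1/\tau) > j^2.\]
As $j \geq 56$, Theorem \ref{thm:rational} gives $y_1,\dots,y_j \in \QQ_{>0}$ with sum $j - \tau$, whose reciprocals have sum $n + m - 1/\tau$. We set $y_m = \tau$.

It remains to arrange that $y_i < 1$ for $i \leq j$. We have
\[\sum_{1 \leq i < i' \leq j} E(y_i/y_{i'}) = \nu - j^2,\]
and the right hand side tends to $0$ as $\tau \to \tau_0$. So all the ratios $y_i/y_{i'}$ tend to $1$, and each of $y_1,\dots,y_j$ tends to $1 - \tau_0/j < 1$. Thus any $\tau$ close enough to $\tau_0$ will do. \qed

\appendix
\section{Small cases}
Here we prove the two lemmas used in the proof of Theorem \ref{thm:main}. The method, which builds representations of $1$ by unit fractions out of representations of $1/2$, is familiar from Graham's work on partitions \cite{Gra63}. We write $[a,b]$ for the set of integers from $a$ to $b$.

\begin{lemma} \label{lem:small}
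	The sets $\cK_7, \dots, \cK_{12}$ contain, respectively,
	\[[50,72], \quad [64,87], \quad [82,112], \quad [100,128], \quad [122,153], \quad [144,180].\]
\end{lemma}
\begin{proof}
	Let $\cH_k$ be the set of sums of $k$ positive integers whose reciprocals add up
	to $1/2$. Then $\cH_k + \cH_j \subset \cK_{k+j}$ by \eqref{eqn:normalise}.
	The table gives some elements of $\cH_3$, $\cH_4$ and $\cH_5$, together with their summands.
	\begin{center}
	\begin{tabular}{cl|cl|cl}
	\multicolumn{2}{c|}{$\cH_3$} & \multicolumn{2}{c|}{$\cH_4$} & \multicolumn{2}{c}{$\cH_5$} \\
	\hline
	18 & $(6,6,6)$   & 32 & $(8,8,8,8)$    & 50 & $(10,10,10,10,10)$ \\
	22 & $(4,6,12)$  & 33 & $(6,9,9,9)$    & 51 & $(9,9,9,12,12)$ \\
	28 & $(3,10,15)$ & 34 & $(6,8,8,12)$   & 52 & $(9,9,9,10,15)$ \\
	30 & $(3,9,18)$  & 35 & $(5,10,10,10)$ & 53 & $(8,8,10,12,15)$ \\
	35 & $(3,8,24)$  & 36 & $(6,6,12,12)$  & 54 & $(6,12,12,12,12)$ \\
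	   &             & 37 & $(6,6,10,15)$  & 55 & $(6,10,12,12,15)$ \\
	   &             & 44 & $(6,6,8,24)$   & 56 & $(6,10,10,15,15)$ \\
	   &             &    &                & 57 & $(6,9,12,12,18)$
	\end{tabular}
	\end{center}
	The pairs $(12,12)$, $(10,15)$, $(9,18)$ and $(8,24)$ have reciprocal sum $1/6$, and
	their sums exceed $24$ by $0$, $1$, $3$ and $8$. Combining three such pairs shows that
	$\cH_6$ contains $[72,84] \cup \{91,96\}$. Consequently
	\begin{align*}
		\cK_7 &\supset \{18,22,28,30,35\} + [32,37], \\
		\cK_8 &\supset ([32,37] + [32,37]) \cup (\{22,30\} + [50,57]), \\
		\cK_9 &\supset ([32,37] + [50,57]) \cup (\{18,28\} + [72,84]), \\
		\cK_{10} &\supset ([50,57] + [50,57]) \cup (\{32,44\} + [72,84]), \\
		\cK_{11} &\supset [50,57] + ([72,84] \cup \{91,96\}), \\
		\cK_{12} &\supset [72,84] + \{72,84,96\},
	\end{align*}
	and the sets on the right are the stated intervals.
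\end{proof}

\begin{lemma} \label{lem:half}
	For $6 \leq j \leq 27$ we have $j^2 + 1/2 \in \cK_j$.
\end{lemma}
\begin{proof}
	If $3 \nmid j$, write $j = j_1 + j_2$ with $j_1,j_2 \geq 1$ and $j_1 - 2j_2 = \pm 1$.
	Lemma \ref{lem:glue} with $a = 2/3$ shows that $\cK_j$ contains
	\[\tfrac{3}{2}j_1^2 + 3j_2^2 = j^2 + \tfrac12(j_1 - 2j_2)^2 = j^2 + \tfrac12.\]
	If $3 \mid j$, then by Lemma \ref{lem:pairs} it is enough to write $1/j$ as a sum of
	at most $j/2$ values of $E$. We use the values $E(1 + 1/k) = 1/(k(k+1))$ for integers $k \geq 1$.
	These include $1/6$ and $1/12$, and the other cases follow from
	\begin{gather*}
	\frac19 = \frac{2}{20} + \frac{1}{90}, \qquad
	\frac{1}{15} = \frac{2}{30}, \qquad
	\frac{1}{18} = \frac{4}{72}, \\
	\frac{1}{21} = \frac{2}{42}, \qquad
	\frac{1}{24} = \frac{3}{72}, \qquad
	\frac{1}{27} = \frac{1}{42} + \frac{10}{756},
	\end{gather*}
	which have $3$, $2$, $4$, $2$, $3$ and $11$ terms, respectively.
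\end{proof}

\begin{thebibliography}{xx}

\bibitem{BGN93}
A.~Bremner, R.~K.~Guy, R.~J.~Nowakowski,
Which integers are representable as the product of the sum of three integers with the sum of their reciprocals?,
\emph{Math. Comp.} \textbf{61} (1993), 117--130.

\bibitem{BM14}
A.~Bremner, A.~Macleod,
An unusual cubic representation problem,
\emph{Ann. Math. Inform.} \textbf{43} (2014), 29--41.

\bibitem{BT18}
A.~Bremner, Nguyen Xuan Tho,
The equation $(w+x+y+z)(1/w+1/x+1/y+1/z)=n$,
\emph{Int. J. Number Theory} \textbf{14} (2018), 1229--1246.

\bibitem{BL20}
M.~Bright, D.~Loughran,
Brauer--Manin obstruction for Erd\H{o}s--Straus surfaces,
\emph{Bull. Lond. Math. Soc.} \textbf{52} (2020), 746--761.

\bibitem{CTSSD87}
J.-L.~Colliot-Th\'el\`ene, J.-J.~Sansuc, P.~Swinnerton-Dyer,
Intersections of two quadrics and Ch\^atelet surfaces, I and II,
\emph{J. reine angew. Math.} \textbf{373} (1987), 37--107, and \textbf{374} (1987), 72--168.

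\bibitem{Dof95}
E.~Dofs,
Solutions of $x^3+y^3+z^3=nxyz$,
\emph{Acta Arith.} \textbf{73} (1995), 201--213.

\bibitem{DT22}
E.~Dofs, Nguyen Xuan Tho,
The equation $x_1/x_2+x_2/x_3+x_3/x_4+x_4/x_1=n$,
\emph{Int. J. Number Theory} \textbf{18} (2022).

\bibitem{Gar22}
M.~Z.~Garaev,
On integer values of sum and product of three positive rational numbers,
\texttt{arXiv:2203.02661}.

\bibitem{Gra63}
R.~L.~Graham,
A theorem on partitions,
\emph{J. Austral. Math. Soc.} \textbf{3} (1963), 435--441.

\bibitem{IL18}
B.-H.~Im, M.~Larsen,
Waring's problem for rational functions in one variable,
\texttt{arXiv:1801.06770}.

\bibitem{Sie70}
W.~Sierpi\'nski,
\emph{250 problems in elementary number theory},
American Elsevier, New York, 1970.

\bibitem{Sko01}
A.~N.~Skorobogatov,
\emph{Torsors and rational points},
Cambridge Tracts in Mathematics, vol.~144, Cambridge University Press, 2001.

\bibitem{Zha16}
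Y.~Zhang,
Integers representable as the product of the sum of four integers with the sum of their reciprocals,
\texttt{arXiv:1608.03382}.

\end{thebibliography}

\end{document}
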